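\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\@seccntformat}[1]{\bf \S{\csname the#1\endcsname\enspace}}
\makeatother

\DeclareMathOperator{\sg}{sgn}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Euler Operator and Mellin Transforms of Tempered Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Mellin transform turns a dilation into a multiplication, and the Fourier transform turns it into the opposite dilation. For this reason the Mellin transforms of a function and of its Fourier transform are related by the reflection $s\mapsto 1-s$ and a Gamma factor. Miller and Schmid \cite{MS} proved this relation for tempered distributions which vanish to infinite order at the origin, in a sense that they introduced. They also determined the Mellin transforms of the distributions which vanish to infinite order at both $0$ and $\infty$. These theorems are the analytic basis of their Voronoi formula for $GL(3)$ \cite{MS2}. In this paper we give a short, self-contained proof of them.

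A formal computation shows the idea. Put $e(x)=e^{2\pi ix}$ and, for $\delta\in\{0,1\}$,
\begin{equation}\label{transforms}
\widehat h(y)=\int_\R h(x)\,e(-xy)\,dx\,,\qquad
M_\delta h(s)=\int_\R h(x)\,(\sg x)^\delta|x|^{s-1}\,dx\,.
\end{equation}
If we change the order of integration and substitute $z=-xy$, we get
\begin{equation}\label{formal}
\begin{aligned}
M_\delta\widehat h(s)\ &=\ \iint h(x)\,e(-xy)\,(\sg y)^\delta|y|^{s-1}\,dx\,dy\\
&=\ (-1)^\delta\,M_\delta e(s)\,M_\delta h(1-s)\,.
\end{aligned}
\end{equation}
There are two objections: $h$ is to be a distribution, and the kernel $e$ does not decay. The Euler operator $\theta=x\frac{d}{dx}$ answers both. It commutes with dilations and multiplies Mellin transforms by $-s$, so it can be taken outside the integrals. The distributions in question are finite sums $\sum\theta^jh_j$, where the $h_j$ are functions bounded by powers of $|x|$. The kernel is such a sum as well, with any prescribed power decay at infinity, because
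\begin{equation}\label{kernelidentity}
e(x)\ =\ (2\pi i)^{-n}\,(\theta+1)(\theta+2)\cdots(\theta+n)\bigl(x^{-n}e(x)\bigr)\qquad(x\neq0)\,.
\end{equation}
Once the powers of $\theta$ have been removed from both factors, the double integral (\ref{formal}) converges absolutely, and Fubini's theorem applies.

The results to be proved are the two main theorems of \cite[\S4]{MS}, numbered 4.8 and 4.12 there, and theorem 3.19 of \cite{MS}, on which they rely. The original proof goes through a Parseval formula for the Mellin transform of distributions, an inverse transform defined by duality, and the Fourier transform of the meromorphic family $(\sg x)^\delta|x|^{s-1}$. Theorem 3.19 has a separate proof. We need none of these steps, and we gain one order of vanishing in theorem 3.19, which makes it sharp.

Several of the ingredients are borrowed. The local normal form and the cutoff argument in section \ref{defsec} are adapted from \cite[\S\S2--3]{MS}, where it is also observed that $e(x)$ vanishes to infinite order at $\infty$. Inverting the Mellin transform after division by a polynomial is the method of Zemanian \cite{Z}, who developed the transform and its convolution theorem for distributions on the half line; see \cite{BPS} for a summary. Watson \cite{W} wrote Fourier type transforms as derivatives of integrals with a better kernel, and Tate \cite{T} derived the local functional equation for test functions from Fubini's theorem. Burnol \cite[\S4]{B} used multiplicative convolution to treat distributions which vanish identically near $0$ together with their Fourier transforms. Our contribution is to put the kernel and the distribution into the same normal form, so that everything needed about the Fourier transform comes from one absolutely convergent integral.

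Section \ref{defsec} recalls the definitions and sets up the normal form. The three theorems are stated and proved in section \ref{mainsec}, and section \ref{examplesec} contains two examples. From distribution theory \cite{Sch} we use only the basic properties of the Fourier transform and two standard facts: every distribution is locally a derivative, of some order, of a bounded function, and every tempered distribution extends to $\RP^1=\R\cup\{\infty\}$.

\section{Definitions and elementary properties}\label{defsec}

We write $\R^\times=\R-\{0\}$, $\Sch'(\R)$ for the space of tempered distributions, and $\Sch'_\delta(\R)$ for the subspace on which $\sigma(-x)=(-1)^\delta\sigma(x)$. Changes of coordinates act on distributions as they do on functions. We fix $\delta\in\{0,1\}$ and an even function $\phi\in C_c^\infty(\R)$ which equals $1$ near the origin. The transpose of $\theta$ is $\theta^*=-\theta-1$, and
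\begin{equation}\label{ms}
\theta^*m_s=-s\,m_s\,,\qquad\text{where}\quad m_s(x)=(\sg x)^\delta|x|^{s-1}\,.
\end{equation}

We first recall the definitions of \cite{MS}. A differential operator with smooth coefficients is \emph{tangential} to the origin if it preserves each ideal $x^kC^\infty$. Applying $\sum a_j(d/dx)^j$ to $1,x,x^2,\dots$ in turn shows that this happens exactly when $x^j$ divides $a_j$ for all $j$. The tangential operators are thus the finite sums $\sum g_j\theta^j$ with smooth $g_j$.

\begin{definition}\label{order}
A distribution $\sigma$ vanishes to order $k\geq0$ at the origin if near $0$ it is a finite sum $\sum f_jD_jh_j$, with $f_j\in x^kC^\infty$, $D_j$ tangential, and $h_j$ bounded and measurable. It vanishes to order $k<0$ if $x^{-k}\sigma$ vanishes to order $0$, and to infinite order if it vanishes to every order.
\end{definition}

At $\infty$ one uses the coordinate $1/x$. We shall say that $\sigma\in\Sch'(\R)$ vanishes to order $k$ at $\infty$ if some extension of $\sigma$ to $\RP^1$ does. An extension which vanishes to infinite order at $\infty$ is called \emph{canonical}.

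The Mellin transform is defined in \cite{MS} as follows. Let $\tau$ have compact support and vanish to order $k$ at $0$. Then $m_s\tau$ has a unique extension from $\R^\times$ to $\R$ which is holomorphic for $\re s>-k$ and vanishes to order $0$ at the origin for $\re s\gg0$. The integral of this extension is $M_\delta\tau(s)$. If $\sigma\in\Sch'(\R)$ vanishes to order $k_0$ at $0$ and $k_\infty$ at $\infty$, with $k_0+k_\infty\geq1$, one puts $\tau_1=\phi\sigma$, $\tau_2(x)=((1-\phi)\sigma)(1/x)$, and
\begin{equation}\label{MSdef}
M_\delta\sigma(s)\ =\ M_\delta\tau_1(s)+M_\delta\tau_2(-s)\qquad(-k_0<\re s<k_\infty)\,.
\end{equation}
The existence and uniqueness of the extension will be verified in lemma \ref{agree}.

\begin{definition}\label{Edef}
For $a,b\in\R$, let $\B(a,b)$ be the space of measurable functions which are $O(|x|^{-a})$ for $0<|x|\leq1$ and $O(|x|^{-b})$ for $|x|\geq1$. Let $\E(a,b)$ be the space of $\sigma\in\Sch'(\R)$ which have a presentation as a finite sum
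\[
\sigma\ =\ {\sum}_j\ \theta^jh_j\,,\qquad h_j\in\B(a,b)\,.
\]
If $a<1$, so that the $h_j$ are locally integrable, this identity is required on $\R$. If $a\geq1$, it is required only on $\R^\times$.
\end{definition}

The space $\E(a,b)$ is stable under $\theta$, and it grows when $a$ increases or $b$ decreases.

\begin{lem}\label{dictionary}
{\rm a)} Every $\sigma\in\Sch'(\R)$ vanishes to some order $k_0\in\Z$ at $0$ and to some order $k_\infty\in\Z$ at $\infty$. For any such pair of integers, $\sigma\in\E(-k_0,k_\infty)$.\newline
{\rm b)} Let $\sigma\in\E(a,b)$, and let $k\geq0$ be an integer. If $a\leq-k$, then $\sigma$ vanishes to order $k$ at $0$. If $b\geq k$, then $\sigma$ vanishes to order $k$ at $\infty$.
\end{lem}

\begin{proof}
Smooth functions $g$ and powers of $x$ can be moved across $\theta$ by the rules
\begin{equation}\label{commute}
g\circ\theta=\theta\circ g-xg'\,,\qquad x^k\circ\theta=(\theta-k)\circ x^k\,.
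\end{equation}
Hence, for $k\geq0$, vanishing to order $k$ at $0$ is equivalent to having an expression $\sum\theta^jh_j$ near $0$ with $h_j=O(|x|^k)$. For $k<0$ it implies such an expression on a punctured neighborhood. Since $x\mapsto1/x$ changes $\theta$ into $-\theta$, the same holds at $\infty$, with $h_j=O(|x|^{-k})$. This proves b).

Extend $\sigma$ to $\RP^1$. Near any point it is the $n$-th derivative of a bounded function, for some $n$. At $0$ this makes $\sigma$ vanish to order $-n$, because $x^n(d/dx)^n$ is tangential, and likewise at $\infty$. At a point of $\R^\times$ it gives an expression $\sum\theta^jh_j$ with bounded $h_j$, because $d/dx=x^{-1}\theta$. By (\ref{commute}), multiplying any of our local expressions by a smooth function $g$ gives one of the same type, with the new $h_j$ supported in $\operatorname{supp}g$. A partition of unity on $\RP^1$ now yields the presentation in a).
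\end{proof}

The functions $\chi_t(x)=\phi(tx)-\phi(x/t)$ lie in $C_c^\infty(\R^\times)$. Since $\theta$ commutes with dilations, each $\theta^i\chi_t$ is bounded uniformly in $t$, and tends pointwise on $\R^\times$ to $\theta^i1$ as $t\to0^+$. Suppose that $\sigma=\sum\theta^jh_j$ on $\R^\times$, that $\psi\in C^\infty(\R^\times)$, and that all the products $h_j\,\theta^i\psi$ are integrable. Leibniz' rule and dominated convergence then give
\begin{equation}\label{limit}
\lim_{t\to0^+}\int\sigma\,\chi_t\,\psi\,dx\ =\ {\sum}_j\int h_j\,(\theta^*)^j\psi\,dx\,.
\end{equation}
Taking for $\psi$ a test function supported near $0$, we see:
\begin{equation}\label{unique}
\begin{gathered}
\text{a distribution of the form $\textstyle\sum\theta^jh_j$ near $0$, with integrable $h_j$,}\\
\text{is determined by its restriction to $x\neq0$.}
\end{gathered}
\end{equation}
In particular, an extension across $0$ or $\infty$ which vanishes to order $0$ is unique. So $\sigma$ has a canonical extension as soon as it vanishes to order $k$ at $\infty$ for every $k$.

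Next take $\psi=m_s$, with $\sigma\in\E(a,b)$ and $a<\re s<b$. In view of (\ref{ms}), we may define
\begin{equation}\label{mellin}
M_\delta\sigma(s)\ =\ \lim_{t\to0^+}\int\sigma\,\chi_t\,m_s\,dx\ =\ {\sum}_j\,(-s)^j\,M_\delta h_j(s)\,,
\end{equation}
where the $M_\delta h_j(s)$ are the absolutely convergent integrals (\ref{transforms}). The limit shows that $M_\delta\sigma(s)$ depends neither on the presentation nor on $a$ and $b$. The sum shows that it is holomorphic, and polynomially bounded on each closed substrip of $a<\re s<b$.

\begin{lem}\label{agree}
The definitions {\rm(\ref{MSdef})} and {\rm(\ref{mellin})} agree.
\end{lem}

\begin{proof}
The sum in (\ref{mellin}) is additive in $\sigma$, and the substitution $x\mapsto1/x$ replaces $s$ by $-s$ in it. So it suffices to consider a compactly supported $\tau$ which vanishes to order $k$ at $0$. It has a presentation by compactly supported functions $h_j=O(|x|^k)$, and on $\R^\times$
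\[
m_s\tau\ =\ {\sum}_j\,(\theta+1-s)^j(m_sh_j)\,.
\]
For $\re s>-k$ the $m_sh_j$ are integrable, so the right side is a holomorphic family of distributions on $\R$. It vanishes to order $0$ at the origin when $\re s\geq1-k$. By (\ref{unique}) and analytic continuation it is the only such extension. Since $(\theta^*+1-s)1=-s$, its integral is $\sum(-s)^jM_\delta h_j(s)$.
\end{proof}

\section{The Fourier and Mellin transforms}\label{mainsec}

We begin with the statements. A meromorphic function has \emph{moderate growth} if, on each closed vertical strip of finite width in its domain, it is bounded by a power of $|\im s|$ for large $|\im s|$. The Gamma factor is the classical improper integral
\begin{equation}\label{G}
G_\delta(s)\,=\int_\R e(x)\,m_s(x)\,dx\,=\,2\,i^\delta(2\pi)^{-s}\,\Gamma(s)\cos\bigl(\pi(s-\delta)/2\bigr)
\end{equation}
for $0<\re s<1$, continued meromorphically by the formula on the right. It is holomorphic for $\re s>0$, and has moderate growth by Stirling's formula.

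\begin{thm}\label{fourierthm}
If $\sigma\in\Sch'(\R)$ vanishes to order $k\geq0$ at $0$, then $\widehat\sigma$ vanishes to order $k+1$ at $\infty$. If $\sigma$ vanishes to infinite order at $0$, then $\widehat\sigma$ has a canonical extension across $\infty$.
\end{thm}

\begin{thm}\label{mellinthm}
The distributions in $\Sch'_\delta(\R)$ which vanish to infinite order at $0$ and have a canonical extension across $\infty$ are mapped bijectively by $M_\delta$ onto the entire functions of moderate growth.
\end{thm}

\begin{thm}\label{mainthm}
{\rm a)} For every $\sigma\in\Sch'(\R)$ vanishing to infinite order at $0$,
\begin{equation}\label{FE}
M_\delta\widehat\sigma(s)\ =\ (-1)^\delta\,G_\delta(s)\,M_\delta\sigma(1-s)
\end{equation}
on a half plane $\re s\gg0$.\newline
{\rm b)} Let $\sigma\in\Sch'_\delta(\R)$ have a canonical extension across $\infty$ and vanish to order $k_0\geq0$ at $0$. Then $\widehat\sigma$ vanishes to infinite order at $0$ if and only if $G_\delta(s)M_\delta\sigma(1-s)$ has no poles in $\re s<1$. In that case {\rm(\ref{FE})} holds for $\re s<1$.
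\end{thm}

These are theorems 3.19, 4.8 and 4.12 of \cite{MS}, where the first has $k$ in place of $k+1$, and the last assumes $k_0\geq1$. They will follow from two facts about the spaces $\E(a,b)$, lemma \ref{inversion} and proposition \ref{convolution}.

\begin{lem}\label{inversion}
Suppose $a<b$ and $a<1$.\newline
{\rm a)} If $\sigma\in\E(a,b)$ has parity $\delta$ and $M_\delta\sigma=0$, then $\sigma=0$.\newline
{\rm b)} If $H$ is holomorphic near the strip $a\leq\re s\leq b$ and polynomially bounded on it, then $H=M_\delta\sigma$ on $a<\re s<b$, for some $\sigma\in\E(a,b)$ of parity $\delta$.
\end{lem}

\begin{proof}
a) Since $\theta$ commutes with $x\mapsto-x$, we may choose the $h_j$ of parity $\delta$. For $a<c<b$ the functions $e^{cu}h_j(e^u)$ are integrable. Hence
\[
e^{cu}\sigma(e^u)\ =\ {\sum}_j\,\bigl(\tfrac{d}{du}-c\bigr)^j\bigl(e^{cu}h_j(e^u)\bigr)
\]
is a tempered distribution in $u$, with Fourier transform $\frac12M_\delta\sigma(c-2\pi iy)=0$. Thus $\sigma$ vanishes for $x>0$, on $\R^\times$ by parity, and on $\R$ by (\ref{unique}).

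b) Choose $N$ so that $H_1(s)=(s-b-1)^{-N}H(s)$ is $O((1+|s|)^{-2})$ on the strip, and put
\[
h(x)\ =\ \frac{(\sg x)^\delta}{4\pi i}\int_{\re s=c}H_1(s)\,|x|^{-s}\,ds\qquad(a\leq c\leq b)\,.
\]
By Cauchy's theorem $h$ does not depend on $c$. The choices $c=a$ and $c=b$ show that $h\in\B(a,b)$. Fourier inversion in the variable $\log|x|$ gives $M_\delta h=H_1$ for $a<\re s<b$. So $\sigma=(-\theta-b-1)^Nh$ has the required properties.
\end{proof}

\begin{lem}\label{kernel}
The function $e$ lies in $\E(0,n)$ for every $n\geq1$, and $M_\delta e=G_\delta$ for $\re s>0$.
\end{lem}

\begin{proof}
The identity (\ref{kernelidentity}) follows from $(d/dx)^n\circ x^n=(\theta+1)\cdots(\theta+n)$, and shows that $e$ vanishes to order $n$ at $\infty$. Being bounded, $e$ vanishes to order $0$ at $0$. Lemma \ref{dictionary} gives $e\in\E(0,n)$.

Let $0<\re s<1$, and consider the limit in (\ref{mellin}). The term $\phi(x/t)$ of $\chi_t$ contributes $o(1)$. The term $\phi(tx)$ is the average of the characteristic functions of the intervals $|x|<r/t$ with respect to $-\phi'(r)\,dr$, a measure of total mass $1$ with compact support in $r>0$. The limit is therefore the improper integral (\ref{G}). Analytic continuation extends the equality to $\re s>0$.
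\end{proof}

\begin{prop}\label{convolution}
If $a,b<1$ and $\sigma\in\E(a,b)$, then $\widehat\sigma\in\E(1-b,1-a)$. If also $a<b$, then {\rm(\ref{FE})} holds for $1-b<\re s<1-a$.
\end{prop}

\begin{proof}
The Fourier transform of $\theta\sigma$ is $\theta^*\widehat\sigma$. Replacing $\sigma$ by $\theta\sigma$ thus preserves the first assertion and multiplies both sides of (\ref{FE}) by $s-1$. So we may suppose that $\sigma$ is a function $h\in\B(a,b)$.

Choose $n>\max(1-a,1-b)$, and write $e=\sum\theta^jg_j$ on $\R$, with $g_j\in\B(0,n)$. Since $\theta$ commutes with $y\mapsto-xy$, every $f\in C_c^\infty(\R)$ satisfies
\begin{equation}\label{fhat}
\widehat f(x)\ =\ {\sum}_j\int g_j(-xy)\,(\theta^*)^jf(y)\,dy\qquad(x\neq0)\,.
\end{equation}
For $c=a$ and $c=b$ we have $1-n<c<1$, and hence
\[
\int|x|^{-c}\,|g_j(-xy)|\,dx\ =\ C_{j,c}\,|y|^{c-1}\,,\qquad C_{j,c}<\infty\,.
\]
Now $|h|$ is bounded by a multiple of the minimum of $|x|^{-a}$ and $|x|^{-b}$ if $a\leq b$, and of their maximum if $a\geq b$. So $\int|h(x)g_j(-xy)|\,dx$ is bounded by a multiple of the minimum, respectively the maximum, of $|y|^{a-1}$ and $|y|^{b-1}$. In both cases this integral lies in $\B(1-b,1-a)$, and so does
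\[
u_j(y)\ =\ \int h(x)\,g_j(-xy)\,dx\,.
\]
We multiply (\ref{fhat}) by $h(x)$ and integrate. By the bound just obtained, Fubini's theorem applies whenever $f$ is supported in $\R^\times$, and for all $f$ if $1-b<1$. The result is $\widehat h=\sum\theta^ju_j$, in exactly the sense of definition \ref{Edef}. This proves the first assertion.

If $1-b<\re s<1-a$, then $a<\re(1-s)<b$ and $0<\re s<n$. The substitution $z=-xy$ gives
\[
M_\delta u_j(s)\,=\iint h(x)\,g_j(-xy)\,m_s(y)\,dx\,dy\,=\,(-1)^\delta\,M_\delta g_j(s)\,M_\delta h(1-s)\,,
\]
with all integrals absolutely convergent. Multiply by $(-s)^j$ and sum over $j$. By (\ref{mellin}) and lemma \ref{kernel}, the outcome is (\ref{FE}).
\end{proof}

We can now prove the theorems. By lemma \ref{dictionary}, any $\sigma\in\Sch'(\R)$ has an integer $b\leq0$ such that $\sigma\in\E(-k,b)$ whenever $\sigma$ vanishes to order $k\geq0$ at $0$. Proposition \ref{convolution} then gives $\widehat\sigma\in\E(1-b,k+1)$, and theorem \ref{fourierthm} follows from lemma \ref{dictionary} and (\ref{unique}). If $k>-b$, the proposition also gives (\ref{FE}) for $1-b<\re s<k+1$. Letting $k\to\infty$ proves part a) of theorem \ref{mainthm}.

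The distributions in theorem \ref{mellinthm} are those of parity $\delta$ which lie in $\E(-n,n)$ for all $n\geq1$. Their Mellin transforms are entire and of moderate growth by (\ref{mellin}), and $M_\delta$ is injective on them by lemma \ref{inversion}\,a). Given an entire function $H$ of moderate growth, lemma \ref{inversion}\,b) provides $\sigma_n\in\E(-n,n)$ of parity $\delta$ with $M_\delta\sigma_n=H$. All the $\sigma_n$ lie in $\E(-1,1)$, so they coincide by lemma \ref{inversion}\,a). This proves theorem \ref{mellinthm}.

It remains to prove part b) of theorem \ref{mainthm}. Here $\sigma\in\E(0,n)$ for all $n$, so
\[
H(s)\ =\ (-1)^\delta\,G_\delta(s)\,M_\delta\sigma(1-s)
\]
is meromorphic and of moderate growth for $\re s<1$. Proposition \ref{convolution}, applied to $\sigma\in\E(0,\frac12)$, shows that
\begin{equation}\label{start}
\widehat\sigma\in\E(\tfrac12,1)\,,\qquad M_\delta\widehat\sigma=H\quad\text{for}\ \ \tfrac12<\re s<1\,.
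\end{equation}
If $\widehat\sigma$ vanishes to infinite order at $0$, then $\widehat\sigma\in\E(-n,1)$ for all $n$, by lemma \ref{dictionary}. So $M_\delta\widehat\sigma$ is holomorphic for $\re s<1$, and equals $H$ there by (\ref{start}). Conversely, suppose that $H$ has no poles in $\re s<1$. For each $n\geq1$, lemma \ref{inversion}\,b) provides $\tau_n\in\E(-n,\frac34)$ of parity $\delta$ with $M_\delta\tau_n=H$. The difference $\widehat\sigma-\tau_n$ lies in $\E(\frac12,\frac34)$, has parity $\delta$, and has Mellin transform zero. Hence $\widehat\sigma=\tau_n$, which vanishes to order $n$ at $0$. The proof is complete.

\section{Two examples}\label{examplesec}

The order $k+1$ in theorem \ref{fourierthm} cannot be improved. Let $\sigma(x)=x^k$ for $x>0$ and $\sigma(x)=0$ for $x\leq0$. Then $\sigma$ vanishes to order $k$ at $0$, and $\widehat\sigma(y)=k!\,(2\pi iy)^{-k-1}$ on $\R^\times$. If $\widehat\sigma$ vanished to order $k+2$ at $\infty$, it would lie in some $\E(a,k+2)$. Its presentation would give $\int\widehat\sigma(\lambda y)f(y)\,dy=O(\lambda^{-k-2})$ as $\lambda\to\infty$, for all $f\in C_c^\infty(\R^\times)$, contrary to its homogeneity.

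The Euler operator also shortens the application to the Riemann zeta function in \cite[\S5]{MS}. Let $\delta_n$ be the point mass at $n$, and put
\[
\sigma\ =\ \theta(\theta+1)\,{\sum}_{n\in\Z}\,\delta_n\,.
\]
This distribution is zero near the origin, since $(\theta+1)\delta_0=0$. It is its own Fourier transform, by Poisson summation and the identity $\theta^*(\theta^*+1)=\theta(\theta+1)$. So $M_0\sigma$ is entire, by theorems \ref{fourierthm} and \ref{mellinthm}. On the other hand, (\ref{mellin}) gives $M_0\sigma(s)=2s(s-1)\zeta(1-s)$ for $\re s\ll0$. This continues $\zeta$ meromorphically to the plane, and (\ref{FE}) becomes the functional equation $\zeta(1-s)=G_0(s)\,\zeta(s)$.

\end{document}
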